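\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Comp}{\mathcal C}
\newcommand{\K}{\mathcal K(\Omega)}
\newcommand{\T}{\mathcal T}
\numberwithin{equation}{section}

\title{Finite tree structure for the optimal $p$-compliance problem\\ with length penalization when $p$ is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $N\ge2$ we find an exponent $p_0(N)$ such that, for $p\ge p_0(N)$, each connected minimizer of the $p$-compliance with length penalization in $\R^N$ is locally a finite tree. Apart from isolated endpoints, it consists of $C^{1,\alpha}$ arcs and of triple junctions with $120^\circ$ angles. For these exponents the singular set, known from the work of Bulanyi to be $\mathcal H^1$-negligible, is therefore locally finite. In a convex or $C^1$ domain the whole minimizer is a finite tree. The proof rests on a quantity which becomes monotone as $p\to\infty$.
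\end{abstract}

\tableofcontents

\section{Introduction}

Fix a dimension $N\ge2$, an exponent $p\geq2$ with $p>N-1$, a bounded open set $\Omega\subset\R^N$ and a number $\lambda>0$. Unless otherwise stated, the load $f$ belongs to $L^q(\Omega)$ with
\[
q\ge q_1:=\frac{Np}{Np-N+1}.
\]
Let $\K$ be the family of closed connected proper subsets of $\overline\Omega$. The $p$-compliance of $\Sigma\in\K$ is
\[
\Comp(\Sigma)=\max\Big\{\int_\Omega f\varphi\,dx-\frac1p\int_\Omega|\nabla\varphi|^p\,dx:\ \varphi\in W^{1,p}_0(\Omega\setminus\Sigma)\Big\}.
\]
The maximum is attained at a single function $u_\Sigma$. It solves $-\Delta_pu_\Sigma=f$ in $\Omega\setminus\Sigma$, and $\Comp(\Sigma)=\frac1{p'}\int_\Omega|\nabla u_\Sigma|^p\,dx$.

\begin{problem}\label{P}
Minimize $\Comp(\Sigma)+\lambda\mathcal H^1(\Sigma)$ over $\Sigma\in\K$.
\end{problem}

Solutions exist, and they are expected to be finite unions of $C^{1,\alpha}$ curves \cite{B}. For $N=p=2$, Chambolle, Lamboley, Lemenant and Stepanov \cite{CLLS} proved that a solution has finitely many endpoints and branching points in each compact subset of $\Omega$, that the branching points are triple junctions with $120^\circ$ angles, and that the set is $C^{1,\alpha}$ elsewhere. Their proof uses a version of Bonnet's monotonicity formula, which is tied to the quadratic energy in the plane. For other values of $N$ and $p$, absence of loops and $C^{1,\alpha}$ regularity at $\mathcal H^1$-a.e.\ point were obtained for $q>q_1$ by Bulanyi and Lemenant \cite{BL} when $N=2$, and by Bulanyi \cite[Theorem 1.2]{B} in all dimensions. These results allow infinitely many endpoints and branching points.

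As $p\to\infty$, Problem~\ref{P} is related to the average distance problem \cite{BS}, whose minimizers are known to be finite trees \cite{BSt,LS,OKK,O}. This does not transfer to finite $p$, since convergence of minimizers gives no control at arbitrarily small scales. Our main result supplies that control.

\begin{theorem}\label{main}
For every $N\ge2$ there is $p_0=p_0(N)$ with the following property. Let $p\ge p_0$, let $\Omega\subset\R^N$ be open and bounded, let $f\in L^q(\Omega)$ with $q\ge q_1$, and let $\Sigma$ be a solution to Problem~\ref{P} with more than one point.
\begin{enumerate}[label=(\roman*)]
\item Every $x\in\Sigma\cap\Omega$ has a neighborhood in $\Sigma$ made of $k(x)\in\{1,2,3\}$ arcs which start at $x$ and are otherwise disjoint, and $\limsup_{r\to0}\mathcal H^1(\Sigma\cap B_r(x))/r<\infty$. Each compact subset of $\Omega$ contains only finitely many endpoints $(k=1)$ and branching points $(k=3)$.
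\item If $q>q_1$, there is $\alpha=\alpha(N,p,q)\in(0,1)$ such that the following holds. When $k(x)=2$, the two arcs form a $C^{1,\alpha}$ regular curve. When $k(x)=3$, the three arcs are $C^{1,\alpha}$ up to $x$, where they meet at angles of $120^\circ$.
\end{enumerate}
\end{theorem}

The finiteness extends to the boundary. By a \emph{finite tree} we mean a connected finite union of arcs, meeting only at their ends, which contains no loop.

\begin{theorem}\label{global}
Let $\Omega$ be a bounded Lipschitz domain, $f\in L^{q_1}(\Omega)$ and $p\ge p_0$, where $p_0$ depends only on $N$ and the Lipschitz constant of $\partial\Omega$. Then every solution to Problem~\ref{P} with more than one point is a finite tree whose endpoints lie in $\Omega$. If $\Omega$ is convex or $C^1$, then $p_0$ depends only on $N$.
\end{theorem}

Thus, for large $p$ and in any dimension, the exceptional set of \cite[Theorem 1.2]{B} is locally finite, and one recovers the interior description that \cite{CLLS} gives for $N=p=2$. The threshold $p_0$ is independent of $f$ and $\lambda$. The critical exponent $q=q_1$, excluded in \cite{B}, is allowed in (i), and Proposition~\ref{sharp} shows that (i) fails for $q<q_1$.

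These theorems do not settle the conjecture completely. The exponent $p_0$ comes from a compactness argument, and we do not treat the range $N-1<p<p_0$. As in \cite{CLLS}, we also do not prove that an arc is $C^1$ up to an endpoint.

\medskip
\noindent{\bf Comments about the proof.} Put $\kappa=1-(N-1)/p$. This is the homogeneity for which energy and length scale alike. It is also that of the positive $p$-harmonic function vanishing on a half-line \cite{ALV}. Take $0\in\Sigma$ and regard $v=(\kappa r^{-\kappa}|u_\Sigma(r\theta)|)^p$ as a function of $\theta\in S^{N-1}$ and of the slow variable $\tau=(\log r)/p$.

\emph{Step 1.} An exact identity shows that, for large $p$, the $\tau$-derivative of $\frac12\int v^2$ is essentially at least $\int|\nabla v|^2-(N-1)\int v^2$. Since $\Sigma$ is connected, $v$ concentrates on a hemisphere, and the first Dirichlet eigenvalue of a hemisphere is exactly $N-1$. So $\int v^2$ is monotone in the limit. This is in the spirit of Carleman's method.

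\emph{Step 2.} Where the monotone quantity stalls, $v$ is close to a multiple of $(\theta\cdot e)_+$ and $\Sigma$ is close to a half-line. Lengthening and shortening this half-line determines the multiple. The competitors are handled through the flux, as in the dual formulation of \cite{CLLS}.

\emph{Step 3.} It follows that at each point the normalized energy either decays or stays of order one. In the first case $\Sigma$ almost minimizes length. In the second case the monotone quantity is constant, so all such points absorb the same flux at small scales. Fluxes add up, hence two such points cannot be close. The principle that each endpoint carries a definite mass comes from the average distance problem \cite{BSt,LS}.

\section{Preliminaries}

We write $n=N-1$, $\kappa=1-n/p$, $S=\partial B_1$ and $\ell=\mathcal H^1$. Replacing $f$ by $\lambda^{-1/p'}f$, we take $\lambda=1$. In Sections 2--5 we assume that $p\ge4N$ and that $\Sigma$ is a solution with $\diam\Sigma>0$. \emph{Constants denoted by $C$ depend only on $N$, and not on $p$.}

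Set $u=u_\Sigma$ and $\sigma=|\nabla u|^{p-2}\nabla u$, and extend $u$ and $f$ by zero. Functions in $W^{1,p}(\R^N)$ are continuous, and $W_0^{1,p}(\Omega\setminus\Sigma)$ consists of those vanishing on $Z:=\Sigma\cup\Omega^c$. Define
\[
J(x,r)=\frac1r\int_{B_r(x)}|\nabla u|^p,\qquad
F(r)=\sup_{y\in\R^N,\ 0<\rho\le r}\Big(\rho^{-n/p}\int_{B_\rho(y)}|f|\Big)^{p'}.
\]
Since $N/q_1=N-n/p$, H\"older's inequality gives $F(r)\to0$ as $r\to0$. If $q>q_1$, it gives $F(r)=O(r^\gamma)$ with $\gamma=n+p'-Np'/q>0$. The rescaling $u\mapsto\rho^{-\kappa}u(\rho\,\cdot)$, $f\mapsto\rho^{N-n/p}f(\rho\,\cdot)$, $\Sigma\mapsto\Sigma/\rho$ preserves minimality and the values of $J$ and $F$ at corresponding radii.

\begin{defn}
Fix $\vartheta\in(0,1/4]$. A ball $B_r(x)$ is \emph{tame} if, for all $z\in\partial\Omega\cap B_r(x)$ and $\rho<r$, the set $B_\rho(z)\setminus\Omega$ contains an open ball of radius $\vartheta\rho$.
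\end{defn}

Balls contained in $\Omega$ are tame. For a Lipschitz domain all sufficiently small balls are tame, with $\vartheta$ depending only on $N$ and the Lipschitz constant. For a convex or $C^1$ domain one can take $\vartheta=1/4$.

A point $x$ of a continuum $K$ is a \emph{noncut point} if $K\setminus\{x\}$ is connected. We use the following facts about a nondegenerate continuum $K$ of finite length.
\begin{enumerate}[label=(T\arabic*)]
\item $K$ is arcwise connected \cite[Section 30]{D}.
\item Each noncut point has connected relatively open neighborhoods $D$ of arbitrarily small diameter such that $K\setminus D$ is connected \cite[Lemma 5.3]{PS}.
\item If $K$ has finitely many noncut points, it is a finite tree. Indeed, by (T1) these points lie in a finite tree contained in $K$, and no proper subcontinuum contains all the noncut points \cite[Chapter VI]{N}.
\end{enumerate}

\subsection{Quantities on spheres}

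Fix $x\in\Sigma$, take it as the origin and write $J(r)=J(x,r)$. For $\theta\in S$ put
\[
w=\kappa r^{-\kappa}|u|(r\theta),\qquad \xi=r^{n/p}\,\nabla|u|(r\theta),\qquad v=w^p,\qquad s=|\xi|^{p-2}\xi\cdot\theta .
\]
A prime denotes the derivative in $t=\log r$. With $\xi^\top$ the tangential part of $\xi$,
\begin{equation}\label{der}
w'=\kappa(\xi\cdot\theta-w),\qquad\nabla_Sw=\kappa\xi^\top,\qquad J'+J=\int_S|\xi|^p .
\end{equation}
When working on a sphere we only use radii outside a null set. For these, \eqref{der} holds, $w\in W^{1,p}(S)$, and $r$ is a Lebesgue point of the $L^1(S)$-valued maps $r\mapsto\sigma(r\,\cdot)$ and $r\mapsto(\sgn(u)\sigma)(r\,\cdot)$. Radial cut-offs then justify integration by parts inside and outside $B_r$, for all test functions at once.

\begin{lemma}
We have
\begin{gather}
\sup_Sv\le C^pJ,\qquad\int_Sv\le CJ,\label{vJ}\\
\Big|J-\int_Sws\Big|\le\frac Cp J+CF.\label{Jws}
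\end{gather}
Moreover, there is $C_1=C_1(N)\ge1$ such that
\begin{equation}\label{slow}
J(\rho)\le(r/\rho)^{C_1/p}\big(J(r)+C_1F(r)\log(r/\rho)\big)\qquad\text{for }0<\rho\le r .
\end{equation}
\end{lemma}

\begin{proof}
Since $u(0)=0$, Morrey's inequality with exponent $2N$ and H\"older's inequality give $\sup_{B_r}|u|\le Cr^\kappa J^{1/p}$. H\"older's inequality on a ray gives
\[
v(\theta)\le\Big(1-\frac n{p-1}\Big)^{1-p}\frac1r\int_0^r|\nabla u(\rho\theta)|^p\rho^n\,d\rho,
\]
and the first factor is at most $4^n$. This proves \eqref{vJ}.

Testing the equation with $u$ in $B_r$ yields $\kappa J=\int_Sws+\kappa r^{-1}\int_{B_r}fu$. The last term is at most $CJ^{1/p}F^{1/p'}\le J/p+CF$ in absolute value, whence \eqref{Jws}. Finally $ws\le|\xi|^p+v/p$. Thus \eqref{der}--\eqref{Jws} give $J'\ge-C_1(J/p+F)$, which integrates to \eqref{slow}.
\end{proof}

\subsection{Control on defect of minimality}

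\begin{lemma}\label{comp}
Let $\Sigma'\in\K$ satisfy $\Sigma'\setminus B_\rho=\Sigma\setminus B_\rho$ and $\rho y\in\Sigma'$ for some $|y|\le1/2$. Then, with $\xi$ evaluated at the radius $\rho$,
\begin{equation}\label{compeq}
\frac{\ell(\Sigma)-\ell(\Sigma')}\rho\le\frac1{p'}\Big[\Big(1+\frac Cp\Big)\int_S|\theta-y|\,|\xi|^p-J(\rho)+CF(\rho)\Big].
\end{equation}
Consequently, if $\Sigma'\in\K$ meets $\overline B_r(x)$ and $\Sigma'\Delta\Sigma\subset\overline B_r(x)$, then
\begin{equation}\label{defect}
\ell(\Sigma)-\ell(\Sigma')\le Cr\big(J(x,4r)+F(4r)\big).
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$ and let $\varphi=u_{\Sigma'}$. As $\varphi=0$ on $Z\setminus B_1$, we have $\int_{B_1^c}f\varphi=\int_{B_1^c}\sigma\cdot\nabla\varphi+\int_S\varphi\,\sigma\cdot\theta$. By Young's inequality,
\[
\Comp(\Sigma')\le\frac1{p'}\int_{B_1^c}|\nabla u|^p+\int_S|\sigma||\varphi|+\int_{B_1}|f||\varphi|-\frac1p\int_{B_1}|\nabla\varphi|^p .
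\]
Since $\varphi(y)=0$, we have $|\varphi(\theta)|\le|\theta-y|\int_0^1|\nabla\varphi(y+h(\theta-y))|\,dh$. The map $(h,\theta)\mapsto y+h(\theta-y)$ parametrizes $B_1$ with Jacobian $h^n(1-y\cdot\theta)$. Hence $\int_S|\sigma||\varphi|\le A_1\|\nabla\varphi\|_{L^p(B_1)}$, where
\[
A_1^{p'}=\Big(1-\frac n{p-1}\Big)^{-1}\int_S|\xi|^p|\theta-y|^{p'}(1-y\cdot\theta)^{1-p'}\le\Big(1+\frac Cp\Big)\int_S|\theta-y|\,|\xi|^p .
\]
Morrey's inequality gives $\int_{B_1}|f||\varphi|\le A_2\|\nabla\varphi\|_{L^p(B_1)}$ with $A_2^{p'}\le CF(1)$. Using Young's inequality once more and the minimality of $\Sigma$,
\[
\ell(\Sigma)-\ell(\Sigma')\le\Comp(\Sigma')-\Comp(\Sigma)\le\frac1{p'}\big[(A_1+A_2)^{p'}-J(1)\big].
\]
As $(A_1+A_2)^{p'}\le2^{1/(p-1)}(A_1^{p'}+A_2^{p'})$, this is \eqref{compeq}. To get \eqref{defect}, choose $\rho\in(2r,4r)$ with $\int_S|\xi|^p\le2J(4r)$.
\end{proof}

\subsection{Density control}

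The competitor in the next lemma is the grid of Paolini and Stepanov \cite{PS}, also used in \cite{B}.

\begin{lemma}\label{length}
If $\overline B_{2r}(x)\subset\Omega$ and $4r<\diam\Sigma$, then
\[
\ell(\Sigma\cap B_r(x))\le Cr\big(1+J(x,8r)+F(8r)\big).
\]
\end{lemma}

\begin{proof}
Let $g(\varrho)=\ell(\Sigma\cap B_\varrho)$. By the coarea inequality, for a.e.\ $\varrho\in(r,2r)$ the number $k\ge1$ of points of $\Sigma\cap\partial B_\varrho$ is at most $dg/d\varrho$. Join these points to a cubic grid of step $\varrho k^{-1/N}$ covering the ball, and project the result onto $\overline B_\varrho$. This gives a continuum of length at most $Crk^{n/N}$, which we substitute for $\Sigma\cap B_\varrho$. By \eqref{defect},
\[
g(\varrho)\le Cr\,(dg/d\varrho)^{n/N}+Cr\big(J(8r)+F(8r)\big).
\]
If $g(r)$ is at most twice the last term, we are done. Otherwise $g^{-N/n}\,dg/d\varrho\ge(Cr)^{-N/n}$ a.e.\ in $(r,2r)$, and integration gives $g(r)\le Cr$.
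\end{proof}

\section{Decay of the $p$-energy for large $p$}

\subsection{An identity on spheres}

We measure the deviation of $\xi$ from $w\theta$ by
\[
d=p\,(|\xi|^{p-2}\xi-w^{p-1}\theta)\cdot(\xi-w\theta)\ge0,
\]
and we set
\[
H=\int_Sv^2,\qquad Y=\int_Svws,\qquad G=\kappa(p+1)\int_Svd,\qquad M=2Y-\Big(1+\frac1p\Big)H .
\]

\begin{lemma}
On $t\in\R$, in the sense of distributions,
\begin{align}
\frac1p\int_Sd&=\Big(J-\frac1{\kappa p}\int_Sv\Big)'+J-\int_Sws,\label{id0}\\
M'&=\frac2p(G-nY)-2E,\qquad E:=r^{N-n/p}\int_S(f\sgn u)(r\theta)\,w^{p+1}.\label{id1}
\end{align}
Moreover, for a.e.\ radius and every $\delta>0$,
\begin{gather}
G\ge\frac12\int_{\{w>0\}}\big(1+(|\xi|/w)^{p-2}\big)|\nabla_Sv|^2,\label{Gdir}\\
|Y-H|+|M-H|\le Cp^{-1/2}(G+H),\label{YH}\\
H\le\delta G+C(N,\delta)J^2.\label{Ehr}
\end{gather}
\end{lemma}

\begin{proof}
Expanding $d$ and using \eqref{der}, we find
\begin{equation}\label{dexp}
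|\xi|^p-ws=\frac dp+\frac{v'}{\kappa p},
\end{equation}
which gives \eqref{id0}. Next, test the equation on annuli with $\psi=\sgn(u)\,w^{p+1}r^{\kappa-1}$, a constant multiple of $u|u|^pr^{-\kappa p-1}$. By \eqref{der},
\[
r^n\psi\,\sigma\cdot\theta=vws,\qquad r^N\sigma\cdot\nabla\psi=\kappa(p+1)\,v\,(|\xi|^p-ws)-\frac np\,vws .
\]
Together with \eqref{dexp}, this yields $Y'=\frac1pG+\frac{p+1}{2p}H'-\frac npY-E$, which is \eqref{id1}.

Inequality \eqref{Gdir} follows from \eqref{A1} and $\nabla_Sv=\kappa p\,w^{p-1}\xi^\top$. By \eqref{A2} and the Cauchy--Schwarz inequality, $|Y-H|\le C(G/p+\sqrt{HG/p})$, whence \eqref{YH}. Finally, the compactness of $H^1(S)\subset L^2(S)$ gives $\int v^2\le\frac\delta2\int|\nabla_Sv|^2+C(N,\delta)(\int v)^2$. So \eqref{Ehr} follows from \eqref{Gdir} and \eqref{vJ}.
\end{proof}

\subsection{Critical spheres}

In this subsection and the next, $N$ and $\vartheta$ are fixed. We consider exponents $p_j\to\infty$ and, for each $j$, a domain, a load, a solution $\Sigma_j$, an origin $x_j\in\Sigma_j$ and a number $\Lambda_j>0$. The index $j$ is usually omitted.

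Multiplying $u$ by $\Lambda^{-1/p}$ and $f$ by $\Lambda^{-1/p'}$ preserves the equation. It divides $v,d,|\xi|^p,ws,J,F$ by $\Lambda$, and $H,Y,G,M,E$ by $\Lambda^2$. We may therefore take $\Lambda=1$ in any argument that does not use minimality.

\begin{lemma}\label{sphere}
Let $\rho=\rho_j<\frac14\diam\Sigma$ be radii such that $J(2\rho)=O(\Lambda)$ and $G(\rho)=O(\Lambda^2)$. Along a subsequence, $v/\Lambda$ converges at the radius $\rho$, in $L^2(S)$ and a.e., to some $V\in H^1(S)$. This function vanishes on a hemisphere $\{\theta\cdot e<0\}$, and
\begin{equation}\label{poinc}
n\int_SV^2\le\int_S|\nabla_SV|^2\le\liminf G/\Lambda^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\rho=\Lambda=1$. By \eqref{Gdir} and \eqref{Ehr}, $v$ is bounded in $H^1(S)$. Along a subsequence, it converges to some $V$ weakly in $H^1$, strongly in $L^2$ and a.e. Since $\int vd=O(1/p)$, we may assume that $d\to0$ a.e.\ on $\{V>0\}$. By \eqref{A2},
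\begin{equation}\label{ae}
w\to1,\qquad|\xi|^p\to V,\qquad ws\to V\qquad\text{a.e.\ on }\{V>0\}.
\end{equation}
Thus the bounded weights $\omega_j=\min\{1,\frac12(1+(|\xi|/w)^{p-2})\}\mathbf 1_{\{V>0,\,w>0\}}$ tend a.e.\ to $\mathbf 1_{\{V>0\}}$. Hence $\sqrt{\omega_j}\,\nabla_Sv\rightharpoonup\nabla_SV$ in $L^2$, and \eqref{Gdir} gives the second inequality in \eqref{poinc}.

For each finite $m$ we have $\limsup\|\nabla u\|_{L^m(B_2)}\le|B_2|^{1/m}$, and $u(0)=0$. So a subsequence of $u$ converges uniformly on $\overline B_2$ to a $1$-Lipschitz function $u_\infty$. By \eqref{ae}, $|u_\infty|=1$ a.e.\ on $\{V>0\}$. Therefore
\begin{equation}\label{zero}
2z\cdot\theta\le|z|^2\qquad\text{for every zero $z$ of $u_\infty$ and a.e.\ }\theta\in\{V>0\},
\end{equation}
because $|z-\theta|\ge1$. Since $\Sigma$ is connected, it meets $\partial B_\varepsilon$ for each $\varepsilon\in(0,1)$. Hence $u_\infty$ has zeros $z_i\ne0$ tending to $0$, and we may assume $z_i/|z_i|\to-e$. Then \eqref{zero} shows that $V=0$ a.e.\ on $\{\theta\cdot e<0\}$. The first Dirichlet eigenvalue of a hemisphere of $S$ is $n$, which gives the first inequality in \eqref{poinc}.
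\end{proof}

\begin{defn}
Radii $\rho=\rho_j<\frac14\diam\Sigma$ are \emph{critical, with level $L\in(0,\infty)$}, if $B_{2\rho}$ is tame, $J(2\rho)=O(\Lambda)$, $F(\rho)=o(\Lambda)$ and, at the radius $\rho$,
\[
\int_Sd=O(\Lambda),\qquad H/\Lambda^2\to L,\qquad G/\Lambda^2\to nL .
\]
\end{defn}

Put $a_N=\big(\int_S(\theta\cdot e)_+^2\big)^{-1}$ and $b_N=a_N\int_S(\theta\cdot e)_+$, where $e$ is any unit vector.

\begin{lemma}\label{crit}
If the radii $\rho$ are critical with level $L$, then
\[
\Lambda^2L\to a_N,\qquad\int_Ss\to b_N\quad\text{at the radius }\rho .
\]
Moreover, for all large $j$ there is $\varrho<\rho$ such that $B_\varrho\subset\Omega$ and $\ell(\Sigma\cap B_\varrho)<\frac32\varrho$.
\end{lemma}

\begin{proof}
It is enough to prove that every subsequence has a further subsequence with these properties. Rescale so that $\rho=1$ and apply Lemma~\ref{sphere}. Equality holds in \eqref{poinc}, so $V$ is a first eigenfunction of the hemisphere. That is, $V=a(\theta\cdot e)_+$ with $a>0$ and $L=a^2/a_N$. Set $\mu=a/a_N$, so that $\int_SV\theta=\mu e$.

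\emph{Step 1: strong convergence.} For $K\ge4$, the function $\min\{|\xi|^p,Kv\}/\Lambda$ tends to $V$ in $L^1(S)$, by \eqref{ae} and dominated convergence. By \eqref{A3}, the remaining part of $|\xi|^p/\Lambda$ has integral $O(1)/\log K$. Hence $|\xi|^p/\Lambda\to V$ in $L^1(S)$. Now
\[
|ws|\le|\xi|^p+\frac vp,\qquad\frac{|s|}{\Lambda^{1/p'}}\le\frac{|\xi|^p}\Lambda+\frac1p .
\]
With \eqref{ae}, these bounds show that $ws/\Lambda$ and $s/\Lambda^{1/p'}$ also tend to $V$ in $L^1(S)$. By \eqref{Jws}, $J(1)/\Lambda\to\int V$. Since $|\theta-y|\le1-y\cdot\theta+|y|^2/2$, inequality \eqref{compeq} becomes
\begin{equation}\label{limcomp}
\ell(\Sigma)-\ell(\Sigma')\le\Lambda\Big(-\mu\,y\cdot e+\frac{|y|^2}2\int_SV+o(1)\Big),
\end{equation}
uniformly in the admissible pairs $(\Sigma',y)$.

\emph{Step 2: position of $\Sigma$ and $\partial\Omega$.} By continuity, \eqref{zero} holds for all $\theta$ with $\theta\cdot e\ge0$. Let $z\in\overline B_1$ be a zero of $u_\infty$, and let $z^\perp$ be its component orthogonal to $e$. If $z\cdot e>0$, the choice $\theta=z/|z|$ gives $|z|\ge2$. So $z\cdot e\le0$. Choosing $\theta$ in the direction of $z^\perp$, we get
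\begin{equation}\label{cusp}
|z^\perp|\le|z|^2/2,\qquad\big|z+|z|e\big|\le|z|^2 .
\end{equation}
Let $\delta_0=\vartheta/4$. If $\partial\Omega$ met $B_{\delta_0}$ for infinitely many $j$, tameness would make $u_\infty$ vanish on a ball of radius $\vartheta\delta_0$ inside $B_{2\delta_0}$. By \eqref{cusp} this ball would lie in the cylinder $|z^\perp|\le\vartheta\delta_0/2$, which is impossible. Hence $B_{\delta_0}\subset\Omega$ for large $j$.

\emph{Step 3: lengthening.} Fix $\delta<\delta_0/2$. Use \eqref{limcomp} with $\Sigma'=\Sigma\cup[0,\delta e]$ and $y=\delta e$. It gives $\Lambda(\mu-\frac\delta2\int V-o(1))\le1$. As $\delta$ is arbitrary, $\limsup\Lambda\mu\le1$.

\emph{Step 4: shortening.} Now $\Lambda$ is bounded. By \eqref{slow} and Lemma~\ref{length}, $\ell(\Sigma\cap B_\delta)\le C_*\delta$ for large $j$, with $C_*$ independent of $\delta$ and $j$. Choose $\varrho\in(\delta/2,\delta)$ such that $\Sigma\cap\partial B_\varrho$ has at most $2C_*$ points. By \eqref{cusp}, they lie within $\delta^2+o(1)$ of $y=-\varrho e$. Remove $\Sigma\cap B_\varrho$ and join these points to $y$ by segments. The result belongs to $\K$, so \eqref{limcomp} yields
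\[
\varrho\le\ell(\Sigma\cap B_\varrho)\le\Lambda\mu\varrho+C_{**}\delta^2+o(1),
\]
with $C_{**}$ independent of $\delta$ and $j$. Letting $j\to\infty$ and then $\delta\to0$, we get $\Lambda\mu\to1$. For a small fixed $\delta$ the same inequality gives $\ell(\Sigma\cap B_\varrho)<\frac32\varrho$. Finally $\Lambda a\to a_N$, so $\Lambda^2L\to a_N$ and $\int s\to b_N$.
\end{proof}

\subsection{Monotonicity in the limit}

Put $R=R(p)=e^{p^3}$. For $x\in\Sigma$, we call $(x,r,\Lambda)$ \emph{admissible} if
\[
Rr<\tfrac14\diam\Sigma,\qquad B_{Rr}(x)\text{ is tame},\qquad RF(Rr)\le\Lambda .
\]
All quantities are now evaluated at the radius $re^{p\tau}$ and viewed as functions of $\tau\in[-p^2,p^2]$.

\begin{prop}\label{limit}
Let $I=[0,\infty)$ or $I=\R$. Let $(x_j,r_j,\Lambda_j)$ be admissible, let $\varepsilon_j\to0$, and suppose that
\[
J(\tau)\le\Lambda e^{\varepsilon_j|\tau|}\qquad\text{for }\tau\in I,\ |\tau|\le p^2 .
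\]
Along a subsequence, $H/\Lambda^2$ converges in $L^1_{loc}(I)$ to a bounded nondecreasing function $m\ge0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\tau_j\to\tau_0$ in $I$ and $J(\tau_j)\ge c\Lambda$ with $c>0$, then $\int_{\tau_0}^{\tau_0+1}m\ge c'(c,N)>0$.
\item If $m$ has a limit $L>0$ at an infinite end of $I$, then $\Lambda^2L\to a_N$.
\item If $m\equiv L>0$, then every nondegenerate compact interval in the interior of $I$ contains times $\tau_j$ whose radii are critical.
\end{enumerate}
\end{prop}

\begin{proof}
Except when we invoke Lemma~\ref{crit}, we take $\Lambda=1$. Fix $\tau_0\in I$. The hypothesis, together with \eqref{slow} for negative $\tau$, gives for large $j$
\begin{equation}\label{Jbound}
J(\tau)\le3e^{C_1|\tau-\tau_0|}\qquad\text{for }|\tau|\le p^2 .
\end{equation}

\emph{Step 1: integral bounds.} We claim that, with $C$ independent of $\tau_0$,
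\begin{equation}\label{bounds}
\limsup_{j\to\infty}\int_{\tau_0}^{\tau_0+1}\Big(G+H+\int_Sd\Big)d\tau\le C .
\end{equation}
For $\int_Sd$, integrate \eqref{id0} and use $dt=p\,d\tau$, \eqref{vJ}, \eqref{Jws} and $F\le1/R$.

For $G+H$, let $\beta=2C_1+1$ and $\chi(\tau)=(e^{-\beta|\tau-\tau_0|}-e^{-\beta p^2/2})_+$. Its support is $Q=\{|\tau-\tau_0|\le p^2/2\}$, on which $J\le3e^{C_1p^2/2}$. By \eqref{vJ}, the integral of $|E|$ over a unit $t$-interval is at most $C^p\sup J^{1+1/p}\sup F^{1/p'}$. Summing over such intervals,
\begin{equation}\label{err}
\int_Qp|E|\,d\tau\le C^pp^3e^{C_1p^2}R^{-1/2}\to0 .
\end{equation}
Also $|M|\le C^pJ\,(J+\int_S|\xi|^p)$. By \eqref{der} it follows that
\[
e^{-\beta p^2/2}\int_Q|M|\,d\tau\le C^pp^2e^{-p^2/2}\to0 .
\]
Multiply \eqref{id1} by $\chi$ and integrate by parts. Since $|d\chi/d\tau|\le\beta(\chi+e^{-\beta p^2/2})$ on $Q$, we obtain from \eqref{YH}
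\[
\int\chi G\le n\int\chi|Y|+\frac\beta2\int\chi|M|+o(1)\le C\int\chi\,(H+p^{-1/2}G)+o(1).
\]
Using \eqref{Ehr} with a small $\delta=\delta(N)$, we absorb the terms in $G$. This gives $\int\chi(G+H)\le C\int\chi J^2+o(1)$, and \eqref{bounds} follows from \eqref{Jbound}.

\emph{Step 2: the limit.} We claim that $(G-nH)_-\to0$ in $L^\infty_{loc}(I)$. Otherwise $nH-G\ge\eta>0$ at bounded times $\tau_j$, along a subsequence. By \eqref{Ehr}, $G$ and $H$ are bounded at these times, and \eqref{poinc} gives a contradiction.

By \eqref{id1}, \eqref{YH}, \eqref{bounds} and \eqref{err},
\[
M-H\to0\quad\text{and}\quad\frac{dM}{d\tau}-2(G-nH)\to0\qquad\text{in }L^1_{loc}(I).
\]
So $M$ is bounded in $BV_{loc}(I)$. Along a subsequence, $M$ and $H$ converge in $L^1_{loc}(I)$ to a function $m\ge0$. It is nondecreasing by the claim and bounded by \eqref{bounds}. Moreover, for each compact interval $Q'$ in the interior of $I$,
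\begin{equation}\label{diss}
\limsup_{j\to\infty}\int_{Q'}|G-nH|\,d\tau\le\frac12\,dm(Q').
\end{equation}

\emph{Step 3: proof of (a).} By \eqref{slow}, $J\ge ce^{-C_1}-o(1)$ on $[\tau_j,\tau_j+1]$. By \eqref{der}, the $\tau$-integrals of $J$ and of $\int_S|\xi|^p$ over this interval differ by $O(1/p)$. So \eqref{A3} and \eqref{bounds} give, for each $K\ge4$,
\[
ce^{-C_1}\le K\liminf_{j\to\infty}\int_{\tau_j}^{\tau_j+1}\!\!\int_Sv+\frac C{\log K}.
\]
Choose $K=K(c,N)$ large and apply the Cauchy--Schwarz inequality.

\emph{Step 4: proof of (b) and (c).} If $m\equiv L$, then \eqref{diss} shows that $|H-L|+|G-nH|\to0$ in $L^1(Q')$, while $\int_Sd$ is bounded in $L^1(Q')$. Chebyshev's inequality provides $\tau_j\in Q'$ whose radii are critical. This is (c).

For (b), take unit intervals $Q'_i$ tending to the given end of $I$. By \eqref{diss}, the quantity $\limsup_j\int_{Q'_i}(|H-L|+|G-nH|)$ tends to $0$ as $i\to\infty$. The bound \eqref{bounds} is uniform in $i$, and $\limsup_j J\le1$ uniformly on $Q_i'$ and at twice the corresponding radii. Letting $i=i(j)\to\infty$ slowly enough, we again find critical radii with level $L$. Lemma~\ref{crit} concludes the proof.
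\end{proof}

\subsection{The dichotomy}

\begin{prop}\label{gap}
There is $A=A(N,\vartheta)\ge4N$ with the following property. If $p\ge A$, if $(x,r,J(x,r))$ is admissible with $J(x,r)>0$, and if
\[
J(x,\rho)\le(\rho/r)^{1/(Ap)}J(x,r)\qquad\text{for all }\rho\in[r,Rr],
\]
then $1/A\le J(x,r)\le A$.
\end{prop}

\begin{proof}
Otherwise take a counterexample for each $A=j$. Apply Proposition~\ref{limit} with $I=[0,\infty)$, $\varepsilon_j=1/j$ and $\Lambda_j=J(x_j,r_j)\notin[1/j,j]$. By (a), $L=m(+\infty)$ is positive. By (b), $\Lambda_j^2\to a_N/L\in(0,\infty)$ along a subsequence, a contradiction.
\end{proof}

From now on $p\ge A$ and $b=1/(Ap)$. Let $X\subset\Sigma$ be a compact set for which there is $r_0>0$ such that $B_{r_0}(x)$ is tame for all $x\in X$. Decreasing $r_0$, we assume that $r_0<\frac14\diam\Sigma$ and $RF(r_0)<1/(2A)$. Define the continuous function
\[
W(x,r)=\max_{r\le\rho\le r_0}(r/\rho)^bJ(x,\rho),\qquad x\in X,\ 0<r\le r_0 .
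\]

\begin{cor}\label{dich}
There is $r_1\in(0,r_0/R)$ such that the following holds for all $x\in X$.
\begin{enumerate}[label=(\roman*)]
\item $W(x,r)\le A$ for $r\le r_1$.
\item If $W(x,r_2)<1/A$ for some $r_2\le r_1$, then for all $r\le r_2$,
\[
J(x,r)\le(r/r_2)^b+\sup_{r\le\rho\le r_2}(r/\rho)^bRF(R\rho).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Call $\rho$ a \emph{record} if $W(x,\rho)=J(x,\rho)$. The maximum defining $W(x,r)$ is attained at a record. By Proposition~\ref{gap}, a record $\rho\le r_0/R$ satisfies
\begin{equation}\label{alt}
\text{either}\quad J(x,\rho)\le RF(R\rho)<\frac1{2A}\qquad\text{or}\qquad\frac1A\le J(x,\rho)\le A .
\end{equation}
A record $\rho>r_0/R$ contributes at most $(Rr/r_0)^b(R/r_0)\int_\Omega|\nabla u|^p$ to $W(x,r)$. This is at most $A$ for small $r$, uniformly in $x$, which proves (i).

For (ii), suppose that $W(x,\cdot)$ reaches $1/A$ below $r_2$. Choose $c<1/A$ larger than both $W(x,r_2)$ and $1/(2A)$, and let $r_3<r_2$ be the largest radius with $W(x,r_3)=c$. Since $W(x,\cdot)<c$ on $(r_3,r_2]$, the maximum defining $W(x,r_3)$ is attained at $r_3$. So $r_3$ is a record with $J(x,r_3)=c$, against \eqref{alt}. Hence every record below $r_2$ satisfies the first alternative in \eqref{alt}, and (ii) follows.
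\end{proof}

\section{Finiteness of the set of endpoints}

We study the set
\[
\T=\Big\{x\in\Sigma:\ \limsup_{r\to0}J(x,r)>0\Big\}.
\]

\begin{lemma}\label{noncut}
Every noncut point of $\Sigma$ belongs to $\T$.
\end{lemma}

\begin{proof}
Let $D$ be a neighborhood of the noncut point $x$ given by (T2), and let $r=\diam D$. Then $\ell(D)\ge r$, and $\Sigma\setminus D\in\K$ meets $\overline B_r(x)$. So \eqref{defect} gives $1\le C(J(x,4r)+F(4r))$. Now let $r\to0$.
\end{proof}

\begin{prop}\label{tips}
There is $p_0=p_0(N,\vartheta)\ge A$ such that the following holds for $p\ge p_0$ and $X$ as above.
\begin{enumerate}[label=(\roman*)]
\item Each $x\in\T\cap X$ admits arbitrarily small radii $\varrho$ with $B_\varrho(x)\subset\Omega$ and $\ell(\Sigma\cap B_\varrho(x))<\frac32\varrho$.
\item The set $\T\cap X$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: critical spheres around points of $\T$.} Let $x\in\T\cap X$. By Corollary~\ref{dich}, $1/A\le W(x,r)\le A$ for all $r\le r_1$. Fix $T=T(N,\vartheta)$ with $Ae^{-T/A}<1/A$. If $re^{pT}\le r_1$, the radii $\rho\ge re^{pT}$ contribute less than $1/A$ to $W(x,r)$. Therefore
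\begin{equation}\label{recur}
\max_{r\le\rho\le re^{pT}}J(x,\rho)\ge1/A .
\end{equation}

Consider now any sequence of problems with $p_j\to\infty$, points $x_j\in\T\cap X$, and radii $r_j$ such that $Rr_j$ is at most the radius $r_1$ of the $j$-th problem. Proposition~\ref{limit} applies with $I=\R$, $\Lambda_j=A$ and $\varepsilon_j=0$. By \eqref{recur}, property (a) and monotonicity, $m$ is bounded below by a positive constant. By (b), $m(-\infty)=m(+\infty)=a_N/A^2$, so $m$ is constant. By (c), along a subsequence, \emph{every nondegenerate compact $\tau$-interval contains times whose radii are critical.}

\emph{Step 2: proof of (i).} Suppose that (i) fails for a sequence $p_j\to\infty$, at points $x_j$ having no such radius below $\varrho_j>0$. Choose $r_j$ in Step 1 with $Rr_j<\varrho_j$. Then the last assertion of Lemma~\ref{crit} is a contradiction.

\emph{Step 3: additivity of the flux.} For a ball $B$ of radius $\rho$ centered on $\Sigma$, put
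\[
\Phi(B)=\int_{\partial B}\sgn(u)\,\sigma\cdot\nu=\rho^{n/p}\int_Ss .
\]
Let $\eta\ge0$ be Lipschitz with compact support. Test the equation with $\eta\max\{-1,\min\{1,u/\varepsilon\}\}$, drop the nonnegative term in $|\nabla u|^p$, and let $\varepsilon\to0$. This gives Kato's inequality $\int\sgn(u)\,\sigma\cdot\nabla\eta\le\int|f|\eta$. If $B^1,B^2$ have disjoint closures contained in $B^3$, let $\eta$ approximate the indicator of $B^3\setminus(B^1\cup B^2)$. We obtain
\begin{equation}\label{add}
\Phi(B^1)+\Phi(B^2)\le\Phi(B^3)+\int_{B^3}|f| .
\end{equation}

\emph{Step 4: proof of (ii).} Suppose that $\T\cap X$ is infinite for a sequence $p_j\to\infty$. Since $X$ is compact, there are distinct $x_j,y_j\in\T\cap X$ with $r_j:=|x_j-y_j|\le r_1/R$. Fix $h>0$ with $e^{4nh}<2$. By Step 1, along a subsequence, we find balls with critical radii $r_je^{p\tau}$ as follows: $B^1$ centered at $x_j$ and $B^2$ centered at $y_j$, both with $\tau\in[-2h,-h]$, and $B^3$ centered at $x_j$ with $\tau\in[h,2h]$.

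For large $j$ these balls are in the position required for \eqref{add}. By Lemma~\ref{crit}, each has flux $r_j^{n/p}e^{n\tau}(b_N+o(1))$. Also $\int_{B^3}|f|\le r_j^{n/p}e^{2nh}F(Rr_j)^{1/p'}=o(r_j^{n/p})$. Thus \eqref{add} gives $2e^{-2nh}\le e^{2nh}$, contrary to the choice of $h$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{global}]
All small balls are tame, so we can take $X=\Sigma$. By Proposition~\ref{tips}, $\T$ is a finite subset of $\Omega$. By Lemma~\ref{noncut} and (T3), $\Sigma$ is a finite tree. Its endpoints are noncut points, so they belong to $\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\vartheta=1/4$ and $p\ge p_0(N,1/4)$. Fix $x\in\Sigma\cap\Omega$, and let $X$ be the intersection of $\Sigma$ with a small closed ball centered at $x$. The density bound follows from Corollary~\ref{dich}(i) and Lemma~\ref{length}.

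\emph{Step 1: local topology.} By Proposition~\ref{tips}(ii) and the coarea inequality, there is a small $\varrho$ such that $\T\cap\overline B_\varrho(x)\subset\{x\}$ and $\Sigma\cap\partial B_\varrho(x)$ is finite. Each component of $\Sigma\cap\overline B_\varrho(x)$ meets the sphere, so there are finitely many components. Let $K$ be the one containing $x$. Then $K\cap B_\varrho(x)$ is relatively open in $\Sigma$.

An arc of $\Sigma$ starting outside $K$ first meets $K$ on the sphere. Hence, by (T1), a noncut point of $K$ lying in $B_\varrho(x)$ is a noncut point of $\Sigma$. By Lemma~\ref{noncut}, all noncut points of $K$ lie in the finite set $\{x\}\cup(\Sigma\cap\partial B_\varrho(x))$. So $K$ is a finite tree by (T3).

It follows that a neighborhood of $x$ in $\Sigma$ consists of $k\ge1$ arcs which meet only at $x$, and that all other points near $x$ have $k=2$. In particular, the points with $k\ne2$ are locally finite in $\Omega$. If $x\in\T$, then $k=1$ by Proposition~\ref{tips}(i). If $k=1$, then $x$ is a noncut point, so $x\in\T$.

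\emph{Step 2: almost minimality.} Assume from now on that $k\ge2$, so that $x\notin\T$. Then $W(x,r)\to0$ as $r\to0$. By continuity, there is $r_2\le r_1$ such that $W(y,r_2)<1/A$ for all $y\in\Sigma$ near $x$. For these $y$ and all small $r$, Corollary~\ref{dich}(ii) and \eqref{defect} give
\begin{equation}\label{almost}
\ell(\Sigma)\le\ell(\Sigma')+r\,\omega(r)
\end{equation}
whenever $\Sigma'\in\K$ meets $\overline B_r(y)$ and $\Sigma'\Delta\Sigma\subset\overline B_r(y)$. Here $\omega$ does not depend on $y$, and $\omega(r)\to0$ as $r\to0$. If $q>q_1$, then $\omega(r)=O(r^{2\alpha})$ with $\alpha=\frac12\min\{b,\gamma\}$. The rest of the proof is the usual argument for almost minimal curves; compare \cite{M}.

\emph{Step 3: angles.} Let $z_i(r)$ be the first point of the $i$-th arc at distance $r$ from $x$. For $i\ne l$, replace the subarcs from $x$ to $z_i(r)$ and to $z_l(r)$ by a shortest tree through these three points. By \eqref{almost}, this tree has length at least $(2-\omega(r))r$. So the angle at $x$ between $z_i(r)$ and $z_l(r)$ is at least $120^\circ-o(1)$.

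Let $e_1,\dots,e_k$ be limits of the vectors $(z_i(r)-x)/r$ along a sequence $r\to0$. Then
\[
0\le|e_1+\dots+e_k|^2\le k-\tfrac12k(k-1).
\]
Thus $k\le3$, and for $k=3$ all three angles equal $120^\circ$. This completes the proof of (i).

\emph{Step 4: regularity.} Let $q>q_1$. Let $g$ parametrize by arclength one of the three arcs if $k=3$, or the union of the two arcs if $k=2$. For a short parameter interval $[t_1,t_2]$ near the parameter of $x$, replace $g((t_1,t_2))$ by its chord. With $h=t_2-t_1$, \eqref{almost} gives $|g(t_2)-g(t_1)|\ge h-O(h^{1+2\alpha})$. Therefore
\[
\frac1h\int_{t_1}^{t_2}\Big|\dot g-\frac{g(t_2)-g(t_1)}h\Big|^2=1-\frac{|g(t_2)-g(t_1)|^2}{h^2}=O(h^{2\alpha}).
\]
By Campanato's criterion, $\dot g$ is of class $C^{0,\alpha}$ up to and including the parameter of $x$. When $k=3$, the unit tangents at $x$ are the vectors $e_i$ of Step 3. This proves (ii).
\end{proof}

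\appendix
\section{Auxiliary results}

\begin{lemma}
Let $p\ge4$, $w\ge0$, $\xi\in\R^N$ and $\theta\in S$, and define $v,s,d$ as above. Then
\begin{gather}
\frac{2d}p=(|\xi|^{p-2}+w^{p-2})|\xi-w\theta|^2+(|\xi|^{p-2}-w^{p-2})(|\xi|^2-w^2),\label{A1}\\
\big||\xi|^p-v\big|+|ws-v|\le C\big(d+\sqrt{dv}\big),\label{A2}\\
|\xi|^p\le Kv+\frac{6d}{\log K}\qquad\text{for }4\le K\le e^p.\label{A3}
\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{A1} follows by expansion, and both terms on its right side are nonnegative. The other two claims are clear if $w=0$, so by homogeneity we take $w=1$.

Put $a=|\xi|$. If $a\le1$, then $1-a^p\le2(1-a^{p-2})$ and $1-a^p\le\frac p2(1-a^2)$. Multiplying these, $(1-a^p)^2\le p(1-a^{p-2})(1-a^2)\le2d$. If $a\ge1$, the same two inequalities applied to $1/a$ give $(a^p-1)^2\le2d\,a^p$. In both cases $|a^p-1|\le2d+\sqrt{2d}$. Moreover $a^p-s=d/p+(\xi\cdot\theta-1)$, and $|\xi\cdot\theta-1|^2\le2d/p$ by \eqref{A1}. This proves \eqref{A2}.

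Finally, if $a^p>K$, then \eqref{A1} gives
\[
\frac{2d}p\ge a^p(1-K^{-(p-2)/p})(1-K^{-2/p})\ge a^p\,\frac{\log K}{3p},
\]
because $K^{-(p-2)/p}\le\frac12$ and $1-e^{-h}\ge h/3$ for $h\in[0,2]$. This is \eqref{A3}.
\end{proof}

The last result shows that the exponent $q_1$ in Theorem~\ref{main} cannot be lowered.

\begin{prop}\label{sharp}
Let $p>N$, $\Omega=B_1$, $\lambda=1$ and $f(x)=f_0|x|^{-N/q_1}\log(e/|x|)$, so that $f\in L^q(\Omega)$ for every $q<q_1$. If $f_0$ is large enough, every solution $\Sigma$ to Problem~\ref{P} contains $0$ and satisfies $\ell(\Sigma\cap B_r)/r\to\infty$ as $r\to0$.
\end{prop}

\begin{proof}
Here the constants $c>0$ depend on $N$ and $p$. The set $\Sigma$ is nonempty, since pinning one interior point lowers the compliance. Let $z\in B_{1/2}\setminus\Sigma$, $D=\dist(z,\Sigma)$ and $\varrho=\min\{D,1/2\}$, so that $D\le3\varrho$. Comparison with the radial solution in $B_\varrho(z)$ gives
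\[
u_\Sigma(z)\ge c\,\varrho^{p'}\Big(\inf_{B_\varrho(z)}f\Big)^{1/(p-1)}.
\]
Let $\Sigma'$ be obtained by joining $z$ to $\Sigma$ with a segment of length $D$. Minimality, uniform convexity and Morrey's inequality give
\[
D\ge\Comp(\Sigma)-\Comp(\Sigma')\ge c\int|\nabla(u_\Sigma-u_{\Sigma'})|^p\ge c\,u_\Sigma(z)^pD^{N-p}.
\]
Since $n+p'=p'N/q_1$, the two inequalities combine into
\[
f_0\Big(\frac\varrho{|z|+\varrho}\Big)^{N/q_1}\log\frac e{|z|+\varrho}\le\frac1c .
\]
For large $f_0$ this is impossible with $z=0$, so $0\in\Sigma$. Then $\varrho=D\le|z|$, and the last inequality shows that $\dist(z,\Sigma)=o(|z|)$ as $z\to0$. For each small $\delta>0$ and all sufficiently small $r$, the connected set $\Sigma$ is therefore $\delta r$-dense in $B_r$. Hence $\ell(\Sigma\cap B_r)\ge c\,\delta^{-n}r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALV} M.~Akman, J.~Lewis and A.~Vogel. Note on an eigenvalue problem with applications to a Minkowski type regularity problem in $\R^n$. arXiv:1906.01576.

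\bibitem{B} B.~Bulanyi. Partial regularity for the optimal $p$-compliance problem with length penalization. arXiv:2101.04231.

\bibitem{BL} B.~Bulanyi and A.~Lemenant. Regularity for the planar optimal $p$-compliance problem. arXiv:1911.09240.

\bibitem{BS} G.~Buttazzo and F.~Santambrogio. Asymptotical compliance optimization for connected networks. \emph{Netw. Heterog. Media}, 2(4):761--777, 2007.

\bibitem{BSt} G.~Buttazzo and E.~Stepanov. Optimal transportation networks as free Dirichlet regions for the Monge--Kantorovich problem. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2(4):631--678, 2003.

\bibitem{CLLS} A.~Chambolle, J.~Lamboley, A.~Lemenant and E.~Stepanov. Regularity for the optimal compliance problem with length penalization. \emph{SIAM J. Math. Anal.}, 49(2):1166--1224, 2017.

\bibitem{D} G.~David. \emph{Singular Sets of Minimizers for the Mumford--Shah Functional}. Birkh\"auser, Basel, 2005.

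\bibitem{LS} X.~Y.~Lu and D.~Slep\v{c}ev. Properties of minimizers of average-distance problem via discrete approximation of measures. \emph{SIAM J. Math. Anal.}, 45(5):3114--3131, 2013.

\bibitem{M} F.~Morgan. $(\mathbf M,\varepsilon,\delta)$-minimal curve regularity. \emph{Proc. Amer. Math. Soc.}, 120(3):677--686, 1994.

\bibitem{N} S.~B.~Nadler, Jr. \emph{Continuum Theory: An Introduction}. Marcel Dekker, New York, 1992.

\bibitem{O} L.~D.~O'Brien. On the structure of optimal free Dirichlet regions in mass transportation problems. arXiv:2606.30826.

\bibitem{OKK} L.~O'Brien, F.~Kobayashi and Y.-H.~Kim. Structure of average distance minimizers in general dimensions. arXiv:2503.23256.

\bibitem{PS} E.~Paolini and E.~Stepanov. Qualitative properties of maximum distance minimizers and average distance minimizers in $\R^n$. \emph{J. Math. Sci.}, 122:3290--3309, 2004.

\end{thebibliography}
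\end{document}
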